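\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fP}{\mathfrak P}
\newcommand{\sH}{\mathsf H}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M(r,d)}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Quot schemes and bundles with sections: the exact range]
{The exact range of agreement between intersections on Quot schemes and on moduli of bundles with sections}
\author{Claude}
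\date{Autonomous unpublished manuscript}

\begin{abstract}
Marian proved that a tautological class of degree $t\leq N/r$, completed to top degree by a power of the class $a_r$, has the same integral on two spaces attached to a curve: the Quot scheme of rank $r$ subsheaves of $\OO^N$ of very negative degree, and the moduli space of semistable bundles with $N$ sections. We find the exact range of $t$ in which this holds, for all $N\geq r$, all degrees and all generic stability parameters. We deduce precisely for which $N$ the Quot scheme computes in this way the intersection theory of the moduli space of stable bundles. We also extend the comparison from powers of $a_r$ to other tautological monomials.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how far the intersection theories of two moduli spaces of bundles with sections agree. Let $C$ be a smooth complex projective curve of genus $g\geq 2$, and fix integers $2\leq r\leq N$ and $d$. Both spaces parametrize morphisms $\varphi:\OO^N\to E$, where $E$ is a vector bundle of rank $r$ and degree $d$ on $C$. The first is the Quot scheme $Q=\Quot_d(\OO^N,r,C)$ of subsheaves $E^\vee\subset\OO^N$, on which $\varphi$ is generically surjective.

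The second depends on a parameter $\tau>d/r$, always assumed generic in the sense that $k\tau\notin\mathbb Z$ for $1\leq k\leq r-1$. A pair $(E,\varphi)$ is \emph{$\tau$-stable} if $\mu(F)<\tau$ for all nonzero subbundles $F\subset E$, and $\mu(E/F)>\tau$ for all proper subbundles $F$ containing the image of $\varphi$. These pairs have a fine projective moduli space $B^\tau$ \cite{BDW}, \cite{L}. For $\tau$ just above $d/r$ we obtain the space $B=B_d(N,r,C)$ of \cite{M1}, which maps to the moduli space $\M$ of semistable bundles. The schemes $Q$ and $B^\tau$ carry virtual classes of dimension
$$e=Nd-r(N-r)(g-1).$$
These are the ordinary fundamental classes when the schemes have dimension $e$, as $Q$ and $B$ do for large $d$.

Choose a symplectic basis $1,\delta_1,\dots,\delta_{2g},\omega$ of $H^*(C)$; all cohomology has rational coefficients. On either space, the universal bundle $\mathcal E$ gives classes
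$$c_i(\mathcal E)=a_i\otimes 1+\sum_{j=1}^{2g}b_i^j\otimes\delta_j+f_i\otimes\omega,\qquad 1\leq i\leq r.$$
By \emph{degree} we mean half the cohomological degree, so $a_i$, $b_i^j$, $f_i$ have degrees $i$, $i-\frac12$, $i-1$. A polynomial $P(a,b,f)$ is \emph{invariant} if it does not change when $\mathcal E$ is tensored by a line bundle from the base. It is \emph{algebraic} if it defines an algebraic class on the stack of bundles.

Let $s,t$ be nonnegative integers with $rs+t=e$, and let $P$ have degree $t$. Marian \cite[Theorem 1]{M1} proved that
\begin{equation}\label{transfer}
\int_{[B^\tau]^{\vir}}a_r^s\,P(a,b,f)=\int_{[Q]^{\vir}}a_r^s\,P(a,b,f)
\end{equation}
when $B^\tau=B$, $P$ is algebraic, $d$ is large, $N\geq 2r+1$ and $t\leq N/r$. She later noted that the hypothesis $N\geq 2r+1$ is inessential, and used the case $t=0$, $N>r$ to prove the Segre--Verlinde correspondence on $\M$ \cite{M2}.

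To state the exact range, we set for $1\leq k\leq r-1$
$$d_k=\lfloor d-(r-k)\tau\rfloor,\qquad \epsilon_k=kd-rd_k,\qquad e_k=Nd_k-k(N-k)(g-1).$$
The $\epsilon_k$ are positive. For the space $B$, the number $\epsilon_k$ is simply the representative of $kd$ modulo $r$ in $\{1,\dots,r\}$. Define
$$T=\min_{1\leq k\leq r-1}\left\{\frac{N\epsilon_k}{k}+r(r-k)(g-1)\right\}.$$
For a vector bundle $V$ of rank $N$, let $Q(V)$ and $B^\tau(V)$ be the analogous spaces of morphisms $V^\vee\to E$.

\begin{theorem}\label{main}
Let $2\leq r\leq N$, let $d$ be any integer, and let $\tau>d/r$ be generic. Let $s,t$ be nonnegative integers with $rs+t=e$. The following are equivalent.
\begin{enumerate}
\item[(i)] $t<T$.
\item[(ii)] Equality \eqref{transfer} holds for every $P$ of degree $t$.
\item[(iii)] Equality \eqref{transfer} holds for every invariant algebraic $P$ of degree $t$.
\item[(iv)] For a very general bundle $V$ of rank $N$ and degree $-s$, the schemes $B^\tau(V)$ and $Q(V)$ coincide, together with their universal pairs.
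\end{enumerate}
\end{theorem}

In particular, \eqref{transfer} always holds for $t<\frac{N}{r-1}+r(g-1)$. For the space $B$ we have
$$T=r(g-1)+\begin{cases}
N/(r-1)& \text{if } d\equiv -1 \pmod r,\\
N& \text{if } d\equiv 1 \pmod r,\\
rN/(r-1)& \text{if } d\equiv 0 \pmod r.
\end{cases}$$
For each $t\geq T$ we will construct a polynomial $P$ which is zero in $H^*(B^\tau)$, but for which the right side of \eqref{transfer} is nonzero.

Particular polynomials can still be transferred beyond the threshold, because the other generators can partly take over the role of $a_r$.

\begin{theorem}\label{monomial}
Let $N>r$. Let $x_1,\dots,x_n$ be any of the classes $a_i,b_i^j,f_i$, with repetitions allowed, and assume that
\begin{equation}\label{weights}
\sum_{j=1}^n\max\{\deg x_j-r+k,\,0\}>e_k\qquad\text{for all }1\leq k\leq r-1.
\end{equation}
Then for every polynomial $P(a,b,f)$,
$$\int_{[B^\tau]^{\vir}}x_1\cdots x_n\,P=\int_{[Q]^{\vir}}x_1\cdots x_n\,P.$$
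\end{theorem}

For the monomial $a_r^s$, condition \eqref{weights} says that $t<T$. We do not claim that it is necessary for other monomials. As an example, take the space $B$ with $r=3$ and $d\equiv -1\pmod 3$. Then $T=N/2+3(g-1)$, while Theorem \ref{monomial} applies to the top monomials $a_3^sa_2^{t/2}$ for $t<2N+6(g-1)$.

The proofs occupy the next section. We absorb the factor $a_r^s$ by replacing $\OO^N$ with a general bundle $V$ of degree $-s$. This device is familiar from Holla's count of maximal subbundles \cite{Ho}; see also \cite{MO1}, \cite{M2}. A dimension count, parallel to those of \cite{M1}, then proves \eqref{transfer} for $t<T$. The main work is the converse. As in \cite{AB} and \cite{EK}, we obtain relations from the unstable Harder--Narasimhan strata, and we show that a deepest stratum meeting $Q(V)$ supports an invariant class with nonzero integral. For Theorem \ref{monomial} we let $V$ vary in a tower of elementary modifications, of the kind used in \cite{MN}.

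The original purpose of \eqref{transfer} was to compute intersections on $\M$ when $r$ and $d$ are coprime. This involves only invariant polynomials, so part (iii) of Theorem \ref{main} gives the optimal form of \cite[Corollary 1]{M1}.

\begin{corollary}\label{cor}
Let $r$ and $d$ be coprime, let $N\geq r$, and suppose that $N(d-r(g-1))-1=rs$ for an integer $s\geq 0$. Let $\epsilon_k\in\{1,\dots,r-1\}$ be congruent to $kd$ modulo $r$. The identity
$$\int_{\M}P=\int_{[Q]^{\vir}}a_r^s\,P$$
holds for all invariant $P$ of degree $\dim\M$ if and only if
$$N\epsilon_k>k\big(kr(g-1)+1\big)\qquad\text{for all }1\leq k\leq r-1.$$
\end{corollary}

For $d\equiv 1\pmod r$ the condition is $N>r(r-1)(g-1)+1$, whereas \cite{M1} requires $N\geq r^3(g-1)+r$. In rank two, where $N$ is odd, the identity holds exactly for $N\geq 2g+1$; the bound in \cite{M1} is $N\geq 8g-6$.

The Quot scheme integrals can be evaluated by localization \cite{MO1}, and were applied to $\M$ in \cite{MO2}, \cite{MO3}. More recently, Rasul \cite{R} gave a wall-crossing formula for $[Q]^{\vir}$ as a signed sum of iterated Lie brackets, in the framework of Joyce \cite{J}. Gangopadhyay and Ito \cite{GI} used stable pairs to study the birational geometry of Quot schemes. We use no wall-crossing formula. In that language, the converse in Theorem \ref{main} says that for $t\geq T$ the contributions of the walls never cancel identically, even on invariant classes.

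\section{Comparing tautological intersections on $Q$ and $B^\tau$}

We begin with the virtual classes and with the facts we need about subsheaves. We then treat the ranges $t<T$ and $t\geq T$, arriving at Propositions \ref{below} and \ref{above}, which together give Theorem \ref{main}. Theorem \ref{monomial} is proved last.

\subsection{Pairs with an arbitrary target}

From now on we work with $S=E^\vee$. The \emph{type} $[F]$ of a coherent sheaf $F$ is its rank and degree. The stack of bundles of type $(r,-d)$ is smooth, and its cohomology is the free graded commutative algebra on the classes $a_i$, $b_i^j$ and $f_2,\dots,f_r$ \cite{AB}. It is exhausted by open substacks $\fB$ which are quotients of smooth varieties by general linear groups, with complements of arbitrarily large codimension. We work over such a $\fB$, large enough for the bundles and the cohomological degrees under consideration. Intersection theory on it is that of \cite{EG}. We write $\eta$ for any projection along $C$.

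For a bundle $V$ of rank $N$, let $\fP(V)\to\fB$ be the stack of pairs $(S,\psi:S\to V)$. Both $Q(V)$ and $B^\tau(V)$ are projective schemes \cite{L} and open substacks of $\fP(V)$. The first is the locus where $\psi$ is injective. The second is defined by two conditions:
\begin{enumerate}
\item[(S1)] every nonzero quotient bundle of $S$ has slope greater than $-\tau$;
\item[(S2)] every nonzero subbundle of $\ker\psi$ has slope less than $-\tau$.
\end{enumerate}
We let $X$ stand for either $Q$ or $B^\tau$.

Choose a bundle $W\supset V$ of rank $N$ with $H^1(S^\vee\otimes W)=0$ for all $S$ in $\fB$. Then $\fP(W)$ is a vector bundle over $\fB$. Inside it, $\fP(V)$ is the zero locus of the tautological section of the vector bundle
$$\cF_{W/V}=\eta_*(\cS^\vee\otimes W/V).$$
Let $[\fP(V)]^{\vir}$ be the localized top Chern class of this section, and let $[X(V)]^{\vir}$ be its restriction to $X(V)$. The virtual tangent bundle has $K$-theory class $R\eta_*(\cS^\vee\otimes V)-R\eta_*(\cS^\vee\otimes\cS)$. On a projective scheme this $K$-theory class determines the virtual class \cite{S}. Hence $[X(V)]^{\vir}$ is independent of $W$, and for the Quot scheme it is the class of \cite{MO1}. If $X(V)$ has the expected dimension, it is the fundamental class \cite[Proposition 14.1]{F}.

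The following lemma is known for Quot schemes \cite{MO1}, \cite{M2}.

\begin{lemma}\label{hecke}
If $V\subset V'$ are bundles of rank $N$ and $V'/V$ has length $l$, then $[X(V)]^{\vir}$ pushes forward to $a_r^l\cap[X(V')]^{\vir}$ in homology. Consequently, for every bundle $V$ of type $(N,-s)$ with $s\geq0$, and every $P$,
$$\int_{[X(\OO^N)]^{\vir}}a_r^s\,P=\int_{[X(V)]^{\vir}}P.$$
\end{lemma}

\begin{proof}
Take $W\supset V'$ as above, and consider the exact sequence
$$0\to\cF_{V'/V}\to\cF_{W/V}\to\cF_{W/V'}\to0.$$
The zero section of $\cF_{W/V}$ is the zero section of $\cF_{V'/V}$ followed by the inclusion of total spaces $\cF_{V'/V}\subset\cF_{W/V}$. This inclusion is a flat base change of the zero section of $\cF_{W/V'}$. By functoriality of refined Gysin maps \cite[Theorems 6.2 and 6.5]{F}, $[\fP(V)]^{\vir}$ is obtained from $[\fP(V')]^{\vir}$ by applying the localized top Chern class of $\cF_{V'/V}$. Membership in $X$ depends only on $S$ and $\ker\psi$, so $X(V)=X(V')\cap\fP(V)$. Finally, $\cF_{V'/V}$ has a filtration with $l$ quotients of the form $\cS_p^\vee$, $p\in C$, so its top Chern class is $a_r^l$.

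For the second assertion, embed both $\OO^N$ and $V$ in $V'=\OO(D)^N$ for a sufficiently large effective divisor $D$. Both sides equal the integral of $a_r^{s+\deg V'}P$ over $[X(V')]^{\vir}$.
\end{proof}

\subsection{Flags of subsheaves}

Write $\chi(\nu,w)$ for the Euler form $\dim\Hom-\dim\mathrm{Ext}^1$ on types. For $\rk\nu>0$, Riemann--Roch gives
\begin{equation}\label{mono}
\frac{\chi(\nu,w)}{\rk\nu}=\deg w-\rk w\cdot(\mu(\nu)+g-1).
\end{equation}
When $\rk w\geq0$, this is a nonincreasing function of the slope $\mu(\nu)$.

For a sequence of types $\boldsymbol\nu=(\nu_1,\dots,\nu_m)$, let $\Fl_{\boldsymbol\nu}(V)$ be the projective scheme of flags of subsheaves $0=S_0\subset S_1\subset\dots\subset S_m\subset V$ with $[S_i/S_{i-1}]=\nu_i$. The next lemma is a standard application of generic smoothness.

\begin{lemma}\label{general}
Let $V$ be a very general bundle of given rank and degree. Every nonempty $\Fl_{\boldsymbol\nu}(V)$ is smooth of pure dimension
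$$\sum_{i=1}^m\chi\big(\nu_i,\,[V]-\nu_1-\dots-\nu_i\big).$$
If $\rk\nu_1>0$, then $S_1$ is stable on a dense open subset of $\Fl_{\boldsymbol\nu}(V)$.
\end{lemma}

\begin{proof}
Put $\nu_{m+1}=[V]-\nu_1-\dots-\nu_m$. The stack of coherent sheaves of type $\nu_i$ is smooth and irreducible of dimension $-\chi(\nu_i,\nu_i)$. Since $\mathrm{Ext}^2$ vanishes on $C$, the stack of filtered sheaves with successive quotients of types $\nu_1,\dots,\nu_{m+1}$ is an iterated vector bundle stack over the product of these stacks. It is thus smooth and irreducible, of dimension $-\sum_{i\leq j}\chi(\nu_j,\nu_i)$. As $g\geq 2$, stability of $S_1$ is a nonempty open condition on it when $\rk\nu_1>0$.

Let $R$ be a smooth connected chart of the stack of bundles of type $[V]$. The relative flag scheme over $R$ is smooth over the stack of filtered sheaves. So it is smooth of pure dimension $\dim R+\sum_{i<j}\chi(\nu_i,\nu_j)$, and the locus where $S_1$ is not stable is nowhere dense. By generic smoothness and the theorem on fiber dimensions, the lemma holds for $\boldsymbol\nu$ over a dense open subset of $R$. There are only countably many $\boldsymbol\nu$.
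\end{proof}

To produce subsheaves we use the theorem of Hirschowitz \cite[Th\'eor\`eme 4.4]{Hi}, reproved in \cite{CH}:

\medskip
\noindent\emph{Every vector bundle $F$ of rank $n$ on $C$ has, for each $0<k<n$, a subbundle $A$ of rank $k$ with $k\deg F-n\deg A\leq k(n-k)(g-1)+n-1$.}

\begin{lemma}\label{complete}
Let $F$ be a coherent sheaf, and let $\nu$ be a type with $0<\rk\nu\leq\rk F$ and $\chi(\nu,[F]-\nu)\geq0$. Then $F$ has a subsheaf of type $\nu$. This subsheaf can be chosen to contain any given $A\subset F$ with $\rk A<\rk\nu$ and $\deg A\geq\mu(\nu)\rk A$.
\end{lemma}

\begin{proof}
Suppose first that $A=0$ and that $F$ is locally free of rank $n$. With $k=\rk\nu$, the hypothesis reads
$$k\deg F-n\deg\nu\geq k(n-k)(g-1).$$
If $k<n$, the subbundle given by Hirschowitz's theorem therefore has degree at least $\deg\nu$. If $k=n$, the same is true of $F$ itself. In both cases we pass to a subsheaf of the appropriate finite colength.

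In general, replace $A$ by its saturation. The assumptions persist, and $F/A$ is locally free. The type $\nu'=\nu-[A]$ has positive rank and slope at most $\mu(\nu)$. Since $[F/A]-\nu'=[F]-\nu$, formula \eqref{mono} gives $\chi(\nu',[F/A]-\nu')\geq0$. So $F/A$ has a subsheaf of type $\nu'$, and we take its preimage in $F$.
\end{proof}

\subsection{Intersections below the threshold}

Two numerical observations explain the definitions of $d_k$ and $T$. First, let $S$ have type $(r,-d)$, and consider an exact sequence with middle term $S$ whose outer terms, in either order, are $A$ and $G$. If $A$ has rank $k$, with $0<k<r$, then
\begin{equation}\label{wall}
\mu(G)\leq-\tau\iff\mu(G)<-\tau\iff\deg A\geq-d_k.
\end{equation}
Second, $e-re_k/k=N\epsilon_k/k+r(r-k)(g-1)$. Since $t=e-rs$, this gives
\begin{equation}\label{range}
t<T\iff e_k-ks<0\quad\text{for all }1\leq k\leq r-1.
\end{equation}
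Here $e_k-ks=\chi(\nu,[V]-\nu)$ for $\nu=(k,-d_k)$ and $[V]=(N,-s)$.

\begin{lemma}\label{equal}
If a bundle $V$ has no subsheaf of type $(k,-d_k)$ for any $1\leq k\leq r-1$, then $B^\tau(V)=Q(V)$ as open substacks of $\fP(V)$.
\end{lemma}

\begin{proof}
The hypothesis excludes all subsheaves of rank $k$ and degree at least $-d_k$. Let $(S,\psi)$ be a point of $B^\tau(V)$, and suppose that $\ker\psi\neq0$. By (S2), $\mu(\ker\psi)<-\tau<\mu(S)$. So the image of $\psi$ has rank $k$ with $0<k<r$, and by \eqref{wall} it has degree at least $-d_k$. This is impossible, so $\psi$ is injective.

Conversely, let $\psi$ be injective. Then (S2) is vacuous. A quotient bundle violating (S1) would be a proper quotient of $S$, and by \eqref{wall} its kernel would be an excluded subsheaf of $V$.
\end{proof}

If $t<T$, then by \eqref{range} and Lemma \ref{general} a very general $V$ of type $(N,-s)$ satisfies the hypothesis of Lemma \ref{equal}. Together with Lemma \ref{hecke}, this proves the following.

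\begin{proposition}\label{below}
In Theorem \ref{main}, \textup{(i)} implies \textup{(iv)}, and \textup{(iv)} implies \textup{(ii)}.
\end{proposition}

\subsection{Intersections at and beyond the threshold}

Assume now that $t\geq T$, and let $V$ be very general of type $v=(N,-s)$. We construct a polynomial violating \eqref{transfer} in four steps.

\medskip
\noindent\emph{Step 1: a deepest stratum.} By \eqref{range} and Lemma \ref{complete}, $V$ has a subsheaf $A$ of type $(k,-d_k)$ for some $0<k<r$. We have $\mu(A)>-d/r$, and $\chi(\nu,v-\nu)=t\geq0$ for $\nu=(r,-d)$. By Lemma \ref{complete} again, $A$ is contained in some $S\in Q(V)$, and $\mu(S/A)<-\tau$ by \eqref{wall}. Thus $Q(V)$ has points violating (S1).

Only finitely many Harder--Narasimhan polygons occur among such points. Choose one which is maximal for the pointwise order. Let $\nu_1,\dots,\nu_m$ be the types of its graded pieces, with ranks $r_i$ and slopes $\mu_1>\dots>\mu_m$. Then $\mu_m<-\tau$, and so $m\geq2$. Set
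$$Y_j=\Fl_{(\nu_1,\dots,\nu_j)}(V),\qquad\sigma_j=\nu_1+\dots+\nu_j.$$
The $Y_j$ are nonempty, smooth and projective, with dimensions given by Lemma \ref{general}.

\begin{lemma}\label{deep}
For $1\leq j\leq m$, the following hold.
\begin{enumerate}
\item The forgetful map $Y_m\to Y_j$ is surjective.
\item At every point of $Y_j$, the sheaf $S_j/S_{j-1}$ is a semistable vector bundle.
\item At every point of $Y_{j-1}$, any nonzero map from a stable bundle of type $\nu_j$ to $V/S_{j-1}$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $V$ has a subsheaf of type $\sigma_j$, Lemma \ref{general} gives $\chi(\sigma_j,v-\sigma_j)\geq0$. As $\mu_j\leq\mu(\sigma_j)$, formula \eqref{mono} gives $\chi(\nu_j,v-\sigma_j)\geq0$. Hence Lemma \ref{complete} applies to $F=V/S_{j-1}$ and $\nu=\nu_j$ at every point of $Y_{j-1}$. In particular each map $Y_j\to Y_{j-1}$ is onto, which is (1).

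For any flag in $Y_m$, the bundle $S_m$ violates (S1), and its polygon lies on or above the chosen one. By maximality the two polygons are equal. Therefore no subsheaf $A\subset S_j/S_{j-1}$ has $\deg A>\mu_j\rk A$, since the type of its preimage in $S_m$ would lie strictly above the polygon. This excludes both torsion and destabilizing subsheaves. In view of (1), it proves (2).

If a map as in (3) were not injective, its image $A$ would satisfy $\rk A<r_j$ and $\deg A>\mu_j\rk A$. Lemma \ref{complete} would then give a point of $Y_j$ with $A\subset S_j/S_{j-1}$, contradicting (2).
\end{proof}

Let $M_i$ be the moduli space of semistable bundles of type $\nu_i$. It is an irreducible projective variety of dimension $1-\chi(\nu_i,\nu_i)$. By (2) we have morphisms $Y_j\to M_i$ for $i\leq j$. By (3), the fiber of $Y_1\to M_1$ over a stable bundle $G_1$ is the whole projective space $\PP\Hom(G_1,V)$, and on this fiber $\cS_1=\OO(-1)\boxtimes G_1$.

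\medskip
\noindent\emph{Step 2: invariant divisor classes.} Let $\fF$ be the stack of bundles $S$ in $\fB$ with a flag of subsheaves $S_1\subset\dots\subset S_m=S$ of type $(\nu_1,\dots,\nu_m)$. As in the proof of Lemma \ref{general}, it is smooth and irreducible. The forgetful map $\rho:\fF\to\fB$ is projective, and
\begin{equation}\label{square}
Y_m=Q(V)\times_{\fB}\fF,\qquad\dim\fF-\dim\fB=\sum_{i<j\leq m}\chi(\nu_i,\nu_j)=\dim Y_m-t.
\end{equation}

Tensoring by line bundles from the base defines a map $\fF\times B\mathbb G_m\to\fF$. Call a class on $\fF$ invariant if its pullbacks under this map and under the projection agree. For $\fB$, this is the notion of the introduction. For a class in $H^2(\fF)$, the two pullbacks differ by a multiple of the generator of $H^2(B\mathbb G_m)$. Its invariance can therefore be tested on any nonempty open substack. We use four invariant algebraic classes in $H^2(\fF)$.

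For $i=1,2$, pull back an ample divisor class of $M_i$ to the open substack where the graded pieces are semistable. Extend it to a divisor class $\theta_i$ on $\fF$. Next, fix $p\in C$, put $\lambda_i=c_1(\cS_i|_p)$, and define
$$z=\frac{\lambda_1}{r_1}-\frac{\lambda_2-\lambda_1}{r_2},\qquad
\kappa=-\sum_{i=1}^m c_1\big(R\eta_*\cS_i(up)\big)+\frac{\lambda_1}{r_1}\sum_{i=1}^m\chi\big(S_i(up)\big),$$
where $u$ is a large integer. Both classes are visibly invariant.

The first term of $\kappa$ is ample on $Y_m$, by Grothendieck's embedding of Quot schemes into Grassmannians. The second term is pulled back from $Y_1$. So $\kappa$ is ample on the fibers of $Y_m\to Y_j$ for every $j\geq1$. By Lemma \ref{deep}(1), we conclude:

\medskip
\noindent$(\ast)$\quad\emph{The pushforward of $\kappa^{\dim Y_m-\dim Y_j}$ to $H^0(Y_j)$ is positive on every component of $Y_j$.}

\medskip
\noindent\emph{Step 3: a nonzero integral on $Y_m$.} We find a monomial $\alpha$ in $\theta_1,\theta_2,z,\kappa$ with $\int_{Y_m}\alpha\neq0$. Put $\chi_i=\chi(\nu_i,v)$. The choice depends on the sign of $\chi_1$.

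\medskip
\emph{Case 1: $\chi_1\leq0$.} We claim that each component of $Y_1$ is generically finite over its image in $M_1$. Let $G_1$ be a general point of this image. It is stable by Lemma \ref{general}, so the fiber over it is $\PP^{h-1}$, where $h=\dim\Hom(G_1,V)$. By generic smoothness the fiber has trivial normal bundle. Hence $c_1(TY_1)$ restricts to $hx$, where $x$ is the hyperplane class.

On the other hand, $Y_1$ is smooth of the expected dimension, so in $K$-theory
$$TY_1=R\eta_*(\cS_1^\vee\otimes V)-R\eta_*(\cS_1^\vee\otimes\cS_1).$$
On the fiber this is $\chi_1\OO(1)-\chi(\nu_1,\nu_1)\OO$, with first Chern class $\chi_1x$. If $h\geq2$, we get $h=\chi_1\leq0$, which is absurd. Thus $h=1$, proving the claim.

It follows that $\theta_1^{\dim Y_1}$ has positive degree on every component of $Y_1$. By $(\ast)$, the class
$$\alpha=\theta_1^{\dim Y_1}\kappa^{\dim Y_m-\dim Y_1}$$
has positive integral.

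\medskip
\emph{Case 2: $\chi_1>0$.} Put $\ell=\chi(\nu_2,v-\nu_1)$. Both $\chi(\nu_1,v)$ and $\chi(\nu_1,v-\nu_1)=\chi_1+r_1^2(g-1)$ are positive. Since $\mu_2<\mu_1$, formula \eqref{mono} shows that $\chi_2>0$ and $\ell>0$.

Let $(G_1,G_2)$ be a general point of $M_1\times M_2$, and let $\Phi\subset Y_2$ be the fiber over it. The fiber $\PP=\PP\Hom(G_1,V)$ of $Y_1\to M_1$ is nonempty because $\chi_1>0$. Being a general fiber, it has dimension $\dim Y_1-\dim M_1=\chi_1-1$. By Lemma \ref{deep}(3), the fibers of $\Phi\to\PP$ are the projective spaces $\PP\Hom(G_2,V/S_1)$, which are nonempty because $\ell>0$. So $\Phi$ is nonempty and connected. It is also smooth, with
$$\dim\Phi=\dim Y_2-\dim M_1-\dim M_2=\chi_1+\ell-2.$$

On $\PP$, represent $R\eta_*(G_2^\vee\otimes V/\cS_1)\otimes\OO_{\PP}(1)$ by a complex of vector bundles $K^0\to K^1$. Then
$$K^0-K^1=\chi_2\,\OO_{\PP}(1)-\chi(\nu_2,\nu_1)\,\OO$$
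in $K$-theory, and this class has rank $\ell$. Let $L$ be the tautological line subbundle on the bundle of lines $\PP(K^0)$. The scheme $\Phi$ is the zero locus of $L\to K^1$, and it has the expected dimension. On $\Phi$ we have $\cS_2/\cS_1=(L\otimes\OO_{\PP}(-1))\boxtimes G_2$, so $z=c_1(L^\vee)$. Pushing forward to $\PP$ gives
$$\int_\Phi z^{\dim\Phi}=\int_{\PP}\frac{c(K^1)}{c(K^0)}=\int_{\PP^{\chi_1-1}}(1+x)^{-\chi_2}=(-1)^{\chi_1-1}\binom{\chi_1+\chi_2-2}{\chi_1-1}\neq0.$$
The class $\theta_1^{\dim M_1}\theta_2^{\dim M_2}$ is Poincar\'e dual on $Y_2$ to a positive multiple of $[\Phi]$. As $\Phi$ lies in a single component of $Y_2$, it follows from $(\ast)$ that
$$\alpha=\theta_1^{\dim M_1}\theta_2^{\dim M_2}z^{\dim\Phi}\kappa^{\dim Y_m-\dim Y_2}$$
has nonzero integral.

\medskip
\noindent\emph{Step 4: the polynomial.} Set $P=\rho_*\alpha$. This is an algebraic class on $\fB$, of degree $t$ by \eqref{square}. Like every class of that degree, it is a polynomial in the $a$, $b$ and $f$ classes. It is invariant, because $\rho\times\mathrm{id}_{B\mathbb G_m}$ is the base change of $\rho$ under both of the smooth maps $\fB\times B\mathbb G_m\to\fB$.

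The image of $\rho$ is closed and consists of bundles violating (S1). Hence $P$ vanishes in $H^*(B^\tau)$. On the other hand, $Q(V)$ is smooth of dimension $t$, and the fiber product \eqref{square} is smooth of the expected dimension, so it is transverse. By Lemma \ref{hecke} and base change,
$$\int_{[Q]^{\vir}}a_r^s\,P=\int_{Q(V)}P=\int_{Y_m}\alpha\neq0.$$
We have proved the following.

\begin{proposition}\label{above}
If $t\geq T$, there is an invariant algebraic polynomial $P$ of degree $t$ which vanishes in $H^*(B^\tau)$ and satisfies $\int_{[Q]^{\vir}}a_r^sP\neq0$.
\end{proposition}

Proposition \ref{above} shows that (iii) implies (i), and (ii) trivially implies (iii). With Proposition \ref{below}, this proves Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{cor}]
Here $t=r^2(g-1)+1$, and the stated inequalities are equivalent to $t<T$. Take $V'=\OO(D)^N$ of large degree $l$. Then $B(V')$ is a projective bundle over $\M$ with fibers of dimension $r(s+l)$. On each fiber, $a_r$ is the $r$th power of the hyperplane class. An invariant $P$ is pulled back from $\M$, so Lemma \ref{hecke} gives
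$$\int_{[B]^{\vir}}a_r^sP=\int_{B(V')}a_r^{s+l}P=\int_{\M}P.$$
The corollary now follows from Theorem \ref{main}.
\end{proof}

\begin{remark}
A counterexample to \eqref{transfer} can also be taken to be an invariant polynomial in the $a_i$, the $f_i$ and the standard algebraic combinations $\sum_{j=1}^g(b_i^jb_l^{j+g}+b_l^jb_i^{j+g})$. Indeed, both sides of \eqref{transfer} are unchanged under deformations of $C$. They are therefore unchanged by the monodromy action of $\mathrm{Sp}(2g,\mathbb Z)$ on $P$, and by that of its Zariski closure $\mathrm{Sp}(2g)$. So we may project $P$ to the subring fixed by $\mathrm{Sp}(2g)$, which is generated by the classes listed. The projection commutes with twisting.
\end{remark}

\begin{remark}
In rank two and odd degree, the first failure can be confirmed from known formulas. For the space $B$ we have $T=N+2g-2$. Take $d$ large, $t=T$ and $P=(a_1^2-4a_2)^ga_1^{N-2}$. The class $(a_1^2-4a_2)^g$ vanishes on $\mathcal M(2,d)$ \cite{T}, hence on $B$. Since $N$ divides $s-g+1$, the Vafa--Intriligator formula \cite[Theorem 3]{MO1} gives
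$$\int_{[Q]^{\vir}}a_2^sP=\frac{(-1)^gN^{2g-2}}{2}\sum_{\zeta_1^N=\zeta_2^N=1}(\zeta_1-\zeta_2)^2(\zeta_1+\zeta_2)^{N-2}=(-1)^gN^{2g}.$$
\end{remark}

\subsection{Intersections with other monomials}

We now prove Theorem \ref{monomial}. We may assume that $x_1\cdots x_nP$ has degree $e$. By Lemma \ref{hecke}, we may replace $\OO^N$ by a very general bundle $V_0$ of type $(N,0)$. Order the factors so that $\deg x_1\geq\dots\geq\deg x_n$. Let $n_k$ be the number of factors of degree greater than $r-k$, and put
$$h_j=\sum_{i\leq j}(r-\deg x_i).$$
Hypothesis \eqref{weights} then reads
\begin{equation}\label{hyp}
kn_k-e_k>h_{n_k},\qquad1\leq k\leq r-1.
\end{equation}

Let $\sH_j$ parametrize chains $V_j\subset\dots\subset V_1\subset V_0$ in which each inclusion has colength one. It is the bundle of rank one quotients of the universal bundle $\cV_{j-1}$ on $\sH_{j-1}\times C$. So it is smooth and irreducible, of dimension $Nj$. Let $\pi_j:\sH_j\to\sH_{j-1}$ and $p_j:\sH_j\to C$ be the projections. Let $L_j$ be the universal quotient line bundle, and put $\xi_j=c_1(L_j)$. For every open $U\subset\sH_{j-1}$, the $H^*(U)$-module $H^*(\pi_j^{-1}U)$ is free, with basis
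\begin{equation}\label{basis}
\xi_j^l\,p_j^*\gamma,\qquad0\leq l\leq N-1,\quad\gamma\in\{1,\delta_1,\dots,\delta_{2g},\omega\}.
\end{equation}
If $x_j$ is the K\"unneth component of $c_i$ along $\gamma$, we set $\beta_j=\xi_j^{r-i}p_j^*\gamma$. This basis element has degree $r-\deg x_j$.

On $X(V_0)\times\sH_n$, consider the vector bundle $\cF=\eta_*(\cS^\vee\otimes V_0/\cV_n)$ of rank $rn$. It has a filtration with quotients $(\mathrm{id}\times p_j)^*\cS^\vee\otimes L_j$. Therefore
$$c_{rn}(\cF)=\prod_{j=1}^n\ \sum_{i=0}^r(\mathrm{id}\times p_j)^*c_i(\cS^\vee)\,\xi_j^{r-i}.$$
Integrating over the first factor, we define
$$\Delta_n=\int_{[B^\tau(V_0)]^{\vir}}c_{rn}(\cF)\,P-\int_{[Q(V_0)]^{\vir}}c_{rn}(\cF)\,P\ \in\ H^{2h_n}(\sH_n).$$
Recursively, let $\Delta_{j-1}\in H^{2h_{j-1}}(\sH_{j-1})$ be the coefficient of $\beta_j$ in $\Delta_j$, with respect to the basis \eqref{basis}. Since $r\leq N-1$, the expression for $c_{rn}(\cF)$ is already written in these bases. Hence the number $\Delta_0$ is, up to sign, the difference of the two integrals in Theorem \ref{monomial}. We must show that $\Delta_0=0$.

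Let $D_k\subset\sH_{n_k}$ be the closed locus where $V_{n_k}$ has a subsheaf $A$ of type $(k,-d_k)$. It is the image of the scheme of flags $A\subset V_{n_k}\subset\dots\subset V_0$. By Lemma \ref{general}, that scheme is empty or has dimension $e_k+(N-k)n_k$. Thus \eqref{hyp} gives
\begin{equation}\label{codim}
\operatorname{codim}D_k\geq kn_k-e_k>h_{n_k}.
\end{equation}
Let $U_j\subset\sH_j$ be the complement of the preimages of all $D_k$ with $n_k\leq j$. By \eqref{codim}, $U_0$ is the point $\sH_0$. It therefore suffices to prove, by descending induction on $j$, that $\Delta_j$ vanishes on $U_j$.

Consider first $j=n$. The map $\cS\to V_0/\cV_n$ gives a section of $\cF$, whose zero locus over a point of $\sH_n$ is $X(V_n)$. Over $U_n$, the bundle $V_n$ satisfies the hypothesis of Lemma \ref{equal}, because $V_n\subset V_{n_k}$ for every $k$. So the zero loci in $B^\tau(V_0)\times U_n$ and in $Q(V_0)\times U_n$ are one and the same scheme $Z$. It is proper over $U_n$, and lies in the common open subscheme $(B^\tau(V_0)\cap Q(V_0))\times U_n$.

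The two virtual classes agree on $B^\tau(V_0)\cap Q(V_0)$, being restrictions of $[\fP(V_0)]^{\vir}$. The localized top Chern class of $\cF$ thus produces the same class on $Z$ from either side. Cap this class with $P$ and push it forward to the Borel--Moore homology of $U_n$. The result is Poincar\'e dual to the restriction of each of the two terms of $\Delta_n$. Hence $\Delta_n$ vanishes on $U_n$.

Suppose now that $\Delta_j$ vanishes on $U_j$, with $j\geq1$. By \eqref{codim}, the complement of $U_j$ in the smooth variety $\pi_j^{-1}U_{j-1}$ has codimension greater than $h_j$. So the restriction map
$$H^{2h_j}(\pi_j^{-1}U_{j-1})\to H^{2h_j}(U_j)$$
is injective, and $\Delta_j$ vanishes on $\pi_j^{-1}U_{j-1}$. Its coefficient $\Delta_{j-1}$ then vanishes on $U_{j-1}$. This completes the induction, and with it the proof of Theorem \ref{monomial}.

\end{document}
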